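\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\CG}{\mathcal G}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CR}{\mathcal R}
\newcommand{\CB}{\mathcal B}
\newcommand{\CU}{\mathcal U}
\newcommand{\CE}{\mathcal E}

\title{The isotropic and weakly anisotropic effective moduli\\ of planar polycrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known bounds confine the bulk and shear moduli of an isotropic planar polycrystal to a rectangle. For orthotropic crystals the whole rectangle is attained, but for a crystal without symmetry this had been proved only for the side of least bulk modulus. We prove that hierarchical laminates attain the whole rectangle for every positive definite crystal, with no use of its mirror image. The optimal shear moduli are given by the two middle roots of an explicit quartic. Interior points are attained exactly by laminates of finite rank, and by periodic polycrystals with finitely many grains in the unit cell. We then allow the polycrystal to be anisotropic. For an explicit open dense set of crystals, we determine all effective tensors in a neighborhood of the isotropic ones: they are precisely the tensors that satisfy the Reuss bulk modulus bound and two families of translation bounds.
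\end{abstract}

\section{Introduction}

This paper continues the work of Avellaneda, Cherkaev, Gibiansky, Milton and Rudelson \cite{ACGMR} and of Milton \cite{M} on planar polycrystals assembled from rotated copies of one crystal. When such a polycrystal is isotropic, its bulk and shear moduli $(\kappa_*,\mu_*)$ lie in a rectangle with corners
\[
A=(\kappa^-,\mu^+),\quad B=(\kappa^+,\mu^+),\quad C=(\kappa^+,\mu^-),\quad D=(\kappa^-,\mu^-).
\]
In \cite{ACGMR} the whole rectangle was shown to be attained if the crystal is orthotropic. Milton extended the bounds to arbitrary crystals and proved that $A$ and $D$, and hence the side joining them, are always attained. For $B$ he gave an algorithm, supported by computations of Kern, and for $C$ an algorithm whose success was left open. We prove that all four corners, and all other points of the rectangle, are attained for every crystal (Theorem~\ref{t1}). In the interior no passage to a limit is needed (Theorem~\ref{t2}).

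The method also applies to anisotropic polycrystals. Their effective tensors form a subset, the $G$-closure, of a six-dimensional space, and the rectangle is a two-dimensional section of it. For generic crystals we find the entire part of the $G$-closure that lies near this section, boundary included (Theorem~\ref{t3}).

Our geometries contain the self-similar laminates of \cite{M}, which go back to Nesi and Milton \cite{NM} and are related to a construction of Tartar \cite{Tartar}; see \cite{ANP} for their recent use in conductivity. From \cite{M} we also take the complex basis, and the idea of seeking a lamination trajectory that starts at the crystal and then makes a loop around the origin of a complex plane. The main new step is an intermediate value argument showing that such a trajectory exists. We cut off each member of a one-parameter family of trajectories at the circle on which the crystal lies, and follow the two ends as the parameter varies. Only strict inequalities are involved, so the argument survives a perturbation of the translation, and this leads to the anisotropic result. We also express the lower shear bound in terms of stresses. The points $B$ and $C$ then become instances of a single problem.

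Related problems remain open. For planar mixtures of two isotropic phases in arbitrary proportions, Gibiansky \cite{Gib} has recently found the isotropic part of the $G$-closure when the phases are badly ordered, leaving a gap when they are well ordered. For three-dimensional polycrystals the range of $(\kappa_*,\mu_*)$ is unknown; see Problem 13 in \cite{Bog}.

\section{Preliminaries}

As in \cite{M} we allow complex fields, and set
\[
\boldsymbol\rho_1=\frac12\begin{pmatrix}1&i\\ i&-1\end{pmatrix},\qquad \boldsymbol\rho_2=\overline{\boldsymbol\rho_1}.
\]
A stress $\boldsymbol\sigma=v_1\boldsymbol\rho_1+v_2\boldsymbol\rho_2+v_3\mathbf I$ and a strain $\boldsymbol\epsilon=e_1\boldsymbol\rho_1+e_2\boldsymbol\rho_2+e_3\mathbf I/2$ are represented by column vectors $v,e\in\mathbb C^3$, so that $\overline{\boldsymbol\sigma}:\boldsymbol\epsilon=v^\dagger e$. The conjugate matrix $\overline{\boldsymbol\sigma}$ is represented by $v^\sharp=(\bar v_2,\bar v_1,\bar v_3)$. A compliance tensor is a positive definite Hermitian matrix commuting with $\sharp$, and so has the form
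\begin{equation}\label{S}
S=\begin{pmatrix}p&q&r\\ \bar q&p&\bar r\\ \bar r&r&k\end{pmatrix},\qquad p,k\in\mathbb R,\quad q,r\in\mathbb C.
\end{equation}
Rotations act on fields by $R_\omega=\diag(\omega,\bar\omega,1)$, $|\omega|=1$, and take $(q,r)$ to $(\omega^2q,\omega r)$. Reflection in a coordinate axis takes $(q,r)$ to $(\bar q,\bar r)$. Thus $S$ is orthotropic if and only if $\Imag(q\bar r^2)=0$. It is isotropic if and only if $q=r=0$, and then $p=1/(2\mu)$ and $k=1/\kappa$.

The crystal has compliance $S_0$, with entries $p_0,q_0,r_0,k_0$. We choose the axes so that $r_0\geq0$.

The fields on the two sides of a straight interface must satisfy
\begin{equation}\label{jump}
v''-v'\in\mathbb C\,n,\qquad n^\dagger(e''-e')=0,\qquad n=n_\zeta=(\zeta,\bar\zeta,1),\quad|\zeta|=1,
\end{equation}
where $n$ represents $2\mathbf t\otimes\mathbf t$ and $\mathbf t$ is the unit tangent. Layer $S'$ and $S''$ in proportions $1-f$ and $f$. The resulting tensor $S_*$ obeys the variational principles
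\begin{equation}\label{var}
\begin{aligned}
v^\dagger S_*v&=\min\,[(1-f)v'^\dagger S'v'+fv''^\dagger S''v''],\\
e^\dagger S_*^{-1}e&=\min\,[(1-f)e'^\dagger S'^{-1}e'+fe''^\dagger S''^{-1}e''],
\end{aligned}
\end{equation}
the minima being over fields that satisfy \eqref{jump} and have averages $v$ and $e$. With $\Delta=S''-S'$, the first gives
\begin{equation}\label{lam}
S_*=S'+f\Delta-\frac{f(1-f)\,\Delta nn^\dagger\Delta}{n^\dagger S'n+(1-f)n^\dagger\Delta n}.
\end{equation}

Let $\CG$ be the closure of the set of effective compliances of periodic polycrystals made from the proper rotations $R_\omega S_0R_\omega^\dagger$. Let $\CL$ be the closure of the set obtained from these rotations by finitely many laminations. We say that the members of $\CL$ are attained by hierarchical laminates. We use the following standard facts \cite{Allaire,TOC}. Both sets are compact, rotation invariant sets of positive definite tensors, $\CL$ is closed under lamination, and $\CL\subset\CG$. Also, if two crystals satisfy $(1+\delta)^{-1}S_0\leq S_0'\leq(1+\delta)S_0$, then their effective tensors in any one geometry satisfy the same inequalities. Hence $\CL$ and $\CG$ depend continuously on $S_0$ in the Hausdorff metric.

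The set $\CL$ is convex in certain directions. This follows from the sequential lamination formula of Francfort and Murat \cite{FM}, in the following form.

\begin{lemma}\label{segment}
Let $P$ be either a row $a^\dagger$ with $a=a^\sharp$, or the matrix
\[
P_\xi=\begin{pmatrix}1&0&-\xi\\0&1&-\bar\xi\end{pmatrix},\qquad|\xi|<1.
\]
If $S'$ and $S''=S'+xP^\dagger P$ belong to $\CL$, where $x>0$, then so does the segment between them.
\end{lemma}

\begin{proof}
By \eqref{lam}, layering a fraction $f$ of $S'+P^\dagger VP$, $V>0$, with $S'$ produces $S'+P^\dagger V_*P$, where
\[
fV_*^{-1}=V^{-1}+(1-f)\Gamma_\zeta,\qquad \Gamma_\zeta=\frac{Pn_\zeta n_\zeta^\dagger P^\dagger}{n_\zeta^\dagger S'n_\zeta}.
\]
Two successive layerings with $S'$, with fractions $f_1=1-\theta(1-f)$ and $f/f_1$, give the same formula with $\theta\Gamma_{\zeta_1}+(1-\theta)\Gamma_{\zeta_2}$ in place of $\Gamma_\zeta$. If $P$ is a row, this is a scalar. If $P=P_\xi$, then $\Gamma_\zeta$ has equal diagonal entries, and its upper off-diagonal entry is a positive multiple of $(\zeta-\xi)^2$. Taking $\zeta_1-\xi$ real and $\zeta_2-\xi$ imaginary, we can choose $\theta\in(0,1)$ so that the combination is a multiple of the identity. In either case $V=xI$ gives $V_*=x_*I$, and $x_*$ runs continuously from $0$ to $x$ as $f$ runs from $0$ to $1$.
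\end{proof}

\section{The bounds and the main results}

Define
\[
N_i(v)=|v_i|^2-|v_3|^2\quad(i=1,2),\qquad T(s)=\diag(s_1,s_2,-s_1-s_2),\quad s\in\mathbb R^2,
\]
so that $v^\dagger T(s)v=s_1N_1(v)+s_2N_2(v)$. Since $N_i(n_\zeta)=0$, each $N_i$ is an affine function of $t\in\mathbb R$ along any line $v+t\tau n_\zeta$, $\tau\in\mathbb C$.

By Section 3 of \cite{M}, every $S\in\CG$ satisfies
\begin{align}
k&\leq k_0,\label{b1}\\
S&\geq T(s)&&\text{whenever } S_0\geq T(s),\label{b2}\\
S^{-1}&\geq T(s)^{-1}&&\text{whenever } \det T(s)<0\text{ and }S_0^{-1}\geq T(s)^{-1}.\label{b3}
\end{align}
The first is the Reuss bound \cite{Hill}, and the others are comparison bounds \cite{ACLM}, a special case of the translation bounds. In \cite{M} the last is written for displacement gradients $(w_1,w_2,w_3,w_4)$, with strain $e=(w_1,w_2,w_3+w_4)$, using the null Lagrangian $t_1(|w_1|^2-|w_3|^2)+t_2(|w_2|^2-|w_4|^2)$. To obtain \eqref{b3} put $t_i=1/s_i$. Then $\det T(s)<0$ means $t_1+t_2>0$, and the maximum of this null Lagrangian at fixed $e$ is $e^\dagger T(s)^{-1}e$.

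Since $\diag(-1,-1,2)$ has exactly one positive eigenvalue, there is exactly one $t_0>0$ for which $S_0-T(-t_0,-t_0)$ is singular. It is the positive root of
\begin{equation}\label{cubic}
(k_0-2t)\bigl[(p_0+t)^2-|q_0|^2\bigr]=2r_0^2(p_0+t-\Real q_0).
\end{equation}
Put $T_0=T(-t_0,-t_0)$. Then $S_0-T_0\geq0$ has a one-dimensional kernel, invariant under $\sharp$. On this kernel $c^\dagger T_0c=c^\dagger S_0c>0$, so it is spanned by a vector
\begin{equation}\label{c0}
c^0=(\xi^0,\overline{\xi^0},1),\qquad|\xi^0|<1.
\end{equation}
If $r_0\neq0$, then $\xi^0\neq0$ and $2t_0<k_0$.

For the shear modulus set $\nu=(k_0+2p_0-2\Real q_0)^{1/2}$ and
\begin{equation}\label{quartic}
\Phi(j)=|j^2-q_0|^2-(\nu j-r_0)^2=j^4-(k_0+2p_0)j^2+2r_0\nu j+|q_0|^2-r_0^2,\qquad j\in\mathbb R.
\end{equation}
The Schur complement of the first entry of $S_0$ is positive definite. Comparing its trace with its off-diagonal entry gives
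\[
(p_0^2-|q_0|^2)+(p_0k_0-r_0^2)>2r_0|p_0-q_0|,
\]
which is equivalent to $\nu\sqrt{p_0}>r_0+|p_0-q_0|$. Therefore $\Phi(\pm\sqrt{p_0})<0$, while $\Phi(r_0/\nu)\geq0$. So $\Phi$ has four real roots, counted with multiplicity, and the middle two satisfy
\[
-\sqrt{p_0}<j_-\leq r_0/\nu\leq j_+<\sqrt{p_0}.
\]
The numbers $t_0$ and $j_\pm$ depend continuously on the crystal. Let $\CR$ be the set of isotropic tensors with $\kappa^-\leq\kappa\leq\kappa^+$ and $\mu^-\leq\mu\leq\mu^+$, where
\begin{equation}\label{rect}
\kappa^-=\frac1{k_0},\qquad\kappa^+=\frac1{2t_0},\qquad\mu^\pm=\frac1{2(p_0-j_\pm^2)}.
\end{equation}

\begin{theorem}\label{t1}
For every positive definite crystal, the isotropic tensors in $\CG$ are exactly those in $\CR$, and all of them belong to $\CL$.
\end{theorem}

\begin{theorem}\label{t2}
For every positive definite crystal, each isotropic tensor with $\kappa^-<\kappa<\kappa^+$ and $\mu^-<\mu<\mu^+$ is the effective tensor of a laminate of finite rank. It is also the effective tensor of a periodic polycrystal with finitely many polygonal grains in the unit cell.
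\end{theorem}

We call the crystal \emph{generic} if
\begin{equation}\label{generic}
r_0\Imag q_0\neq0,\qquad|q_0|\neq r_0,\qquad j_\pm^2\neq\Real q_0.
\end{equation}
The first condition says that it is not orthotropic, and the second implies $j_\pm\neq0$. If only the third fails, then $\Real q_0>0$ and $\nu^2\Real q_0=(r_0\pm\Imag q_0)^2$. With the other entries fixed, this holds for at most two values of $k_0$. So the generic crystals form an open dense set of full measure.

\begin{theorem}\label{t3}
For every generic crystal there is $\varepsilon>0$ such that, for positive definite $S$ of the form \eqref{S} with $|q|+|r|<\varepsilon$, the following are equivalent: $S\in\CG$; $S\in\CL$; $S$ satisfies \eqref{b1}--\eqref{b3}.
\end{theorem}

From here to the end of Section~\ref{sBC} the crystal is generic. The translations that yield $\mu^\pm$ are $T(s^\pm)$, where
\[
s_1^\pm=p_0-j_\pm^2>0,\qquad s_1^\pm+s_2^\pm=\ell^\pm,\qquad\ell^\pm=\frac{r_0\nu}{j_\pm}-k_0.
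\]

\begin{lemma}\label{critical}
\emph{(a)} The matrix $S_0-T(s^+)$ has signature $(+,+,0)$, and $S_0-T(s^-)$ has signature $(+,-,0)$.

\emph{(b)} In each case the kernel is spanned by a vector $v^0=(v^0_1,u,1)$ with $N_1(v^0)>0$ and $|u|=1$, where $u$ is neither real nor purely imaginary.

\emph{(c)} For $2t_0\leq k\leq k_0$, the number $k+\ell^\pm$ is nonzero and has the sign of $j_\pm$. Also $s_1^+<s_1^-$.

\emph{(d)} Any $s$ for which $S_0-T(s)$ has signature $(+,-,0)$ satisfies the hypotheses of \eqref{b3}.
\end{lemma}

\begin{proof}
Write $j=j_\pm$. Since $|\nu j-r_0|=|j^2-q_0|>0$, we have $j_-<r_0/\nu<j_+$, and so $\Phi'(j_-)>0>\Phi'(j_+)$. The first entry of $S_0-T(s^\pm)$ is $j^2>0$. Using $\Phi(j)=0$, its Schur complement is
\[
\frac{r_0}{j^2}\begin{pmatrix}\nu j-r_0&j^2-\bar q_0\\ j^2-q_0&\nu j-r_0\end{pmatrix}.
\]
This has rank one and the sign of $\nu j-r_0$, which proves (a). The null vector has
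\[
u=\frac{\bar q_0-j^2}{\nu j-r_0},\qquad v_1^0=-\frac\nu j-u,\qquad N_1(v^0)=-\frac{\nu\,\Phi'(j)}{2j^2(\nu j-r_0)}>0,
\]
and (b) follows from \eqref{generic}.

For (c), the vector $c^0$ is not a multiple of $v^0$, so
\[
0<c^{0\dagger}[S_0-T(s^+)]c^0=(2t_0+\ell^+)(1-|\xi^0|^2).
\]
If $j_->0$, then $k_0+\ell^-=r_0\nu/j_->\nu^2>k_0$, so $\ell^->0$. If $j_-<0$, then $k+\ell^-\leq k_0+\ell^-<0$. Next, $\Phi(-j_+)=-4r_0\nu j_+<0$, whereas $\Phi\geq0$ on $[j_-,j_+]$. Hence $|j_-|<j_+$, that is, $s_1^+<s_1^-$.

In (d) the eigenvalues of $S_0^{-1/2}T(s)S_0^{-1/2}$ satisfy $\tau_1<\tau_2=1<\tau_3$. As $T(s)$ is nonzero and has zero trace, it has a negative eigenvalue, so $\tau_1<0$. Thus $\det T(s)<0$ and $1/\tau_i\leq1$ for each $i$.
\end{proof}

The bounds \eqref{b1}--\eqref{b3} now imply, for every $S\in\CG$,
\begin{equation}\label{outer}
2t_0\leq k\leq k_0,\qquad p\geq p_0-j_+^2,\qquad(S^{-1})_{11}\geq\frac1{p_0-j_-^2}.
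\end{equation}
By continuity \eqref{outer} holds for non-generic crystals too. So the isotropic members of $\CG$ always lie in $\CR$. Once $\CR$ is shown to be attained, it must be the rectangle of \cite{M}, which is defined by optimizing over the same translations.

For Theorem~\ref{t3} we need neighboring translations as well. If $S$ is Hermitian and $[S-T(s)]v=0$ with $v\neq0$, the adjugate of $S-T(s)$ is $\chi vv^\dagger$. Here $\chi$ has the sign of the product of the other two eigenvalues, and vanishes if that product does. Hence
\begin{equation}\label{grad}
\frac{\partial}{\partial s_i}\det[S-T(s)]=-\chi N_i(v).
\end{equation}
By Lemma~\ref{critical}, the set $\det[S_0-T(s)]=0$ is therefore, near $s^\pm$, a smooth curve $s(\ell)$ parameterized by $\ell=s_1+s_2$. For $\ell$ near $\ell^\pm$ the signature of $S_0-T(s(\ell))$ is constant, and its null vector $v^0(\ell)$ varies smoothly and has $N_1>0$. We put
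\begin{equation}\label{gamma}
\gamma(\ell)=\frac{N_2(v^0(\ell))}{N_1(v^0(\ell))}=-\frac{s_1'(\ell)}{s_2'(\ell)},\qquad\text{so that}\quad\gamma(\ell^\pm)=0,\quad s_1'(\ell^\pm)=0.
\end{equation}
A reader interested only in Theorem~\ref{t1} may take $\ell=\ell^\pm$ and $\gamma=0$ in the next three sections.

\section{A criterion for attainability}

Fix a corner. Its shear modulus determines the sign $\pm$. We take $\ell$ near $\ell^\pm$, and write $T=T(s(\ell))$ and $\gamma=\gamma(\ell)$. Its bulk modulus is either $\kappa^-$ (case I) or $\kappa^+$ (case II). The stress $c$ and strain $e$ associated with the bulk modulus bound are described by a complex number $\xi$:
\begin{equation}\label{bulk}
\begin{array}{llll}
\text{I:}&c=(0,0,1),&e=(\lambda\xi,\lambda\bar\xi,k_0),&\lambda=k_0+\ell;\\[2pt]
\text{II:}&c=(\xi,\bar\xi,1),&e=T_0c,&|\xi|<1.
\end{array}
\end{equation}
A \emph{state} is a pair $X=(\xi,v)$, where $v\neq0$ is defined up to a complex factor. Its rotations are the states $(\omega\xi,R_\omega v)$. A tensor $S$ \emph{carries} $X$ if
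\[
Sv=Tv,\qquad Sc=e,
\]
and $X$ is \emph{realized} if some member of $\CL$ carries it. The crystal carries the state $X^0$ with $v=v^0(\ell)$, and with $\xi=r_0/\lambda$ in case I and $\xi=\xi^0$ in case II.

If a Hermitian $S$ carries $X$, then $e^\dagger v=c^\dagger Tv$. This reads
\begin{equation}\label{recip}
\text{I:}\quad\bar\xi v_1+\xi v_2+v_3=0;\qquad\quad\text{II:}\quad\alpha_1\bar\xi v_1+\alpha_2\xi v_2-v_3=0,
\end{equation}
where $\alpha_i=(t_0+s_i)/(2t_0+\ell)$. Lemma~\ref{critical}(c) shows that $\lambda$ and $2t_0+\ell$ are nonzero. Note that $\alpha_1+\alpha_2=1$ and $\alpha_1\neq0$. Let $\CM$ be the set of states satisfying \eqref{recip} and
\begin{equation}\label{H}
v^\dagger Hv\equiv N_2(v)-\gamma N_1(v)=0,\qquad H=\diag(-\gamma,1,\gamma-1).
\end{equation}
It is rotation invariant and contains $X^0$.

A \emph{trajectory} is a curve of states, with real parameter $t$, on which $v(t)=\hat v+t\tau n_\zeta$ and
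\[
\text{I:}\quad\xi(t)=\hat\xi+it\zeta;\qquad\quad\text{II:}\quad(\xi(t),\overline{\xi(t)},1)\text{ is a positive multiple of }\hat c+tn_\zeta.
\]
Here $\hat v,\tau,\zeta,\hat\xi$ and $\hat c=\hat c^\sharp$ are constants. Along a trajectory in case II we scale $c$ to equal $\hat c+tn_\zeta$, and keep $e=T_0c$. Since $n_\zeta^\dagger T(s)n_\zeta=0$ for all $s$, the pairs $(v,Tv)$ at any two points of a trajectory satisfy \eqref{jump}, and so do the pairs $(c,e)$.

Part (ii) of the next lemma is the self-similar construction of \cite{NM,M}. We prove it by means of the error in the constitutive law, a functional familiar from numerical analysis \cite{LL}. This avoids having to show beforehand that the points of a trajectory correspond to positive definite tensors.

\begin{lemma}\label{self}
Let $X',X,X''$ lie in this order on a trajectory, with $N_1>0$ at each, and let $X'$ be realized. Then $X$ is realized if either \emph{(i)} $X''$ is realized, or \emph{(ii)} $X''$ is a rotation of $X$.
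\end{lemma}

\begin{proof}
For $S>0$ put
\[
\CE_S(v,e)=(Sv-e)^\dagger S^{-1}(Sv-e)=v^\dagger Sv+e^\dagger S^{-1}e-2\Real v^\dagger e.
\]
If two pairs satisfy \eqref{jump}, then $(v''-v')^\dagger(e''-e')=0$, so the average of their products is the product $v^\dagger e$ of their averages. By \eqref{var}, the corresponding laminate of any $S'$ and $S''$ satisfies
\begin{equation}\label{convex}
\CE_{S_*}(v,e)\leq(1-f)\CE_{S'}(v',e')+f\CE_{S''}(v'',e'').
\end{equation}
Let $W=1$ in case I and $W=-N_1(c)>0$ in case II. For states with $N_1(v)>0$ define
\[
\CE(X)=\min_{S\in\CL}\max\left\{\frac{\CE_S(v,Tv)}{N_1(v)},\ \frac{\CE_S(c,e)}{W}\right\}.
\]
This is unchanged by rotations and by the scalings of $v$ and $c$ allowed above. It vanishes exactly when $X$ is realized.

Let $f\in(0,1)$ be the weight of $X''$ in $X$. Both $N_1(v)$ and $W$ are affine in $t$ and positive at $X'$ and $X''$, so
\[
\theta=\max\{fN_1(v'')/N_1(v),\ fW''/W\}<1.
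\]
Layer a member of $\CL$ carrying $X'$ with a minimizer for $X''$. Then \eqref{convex} gives $\CE(X)\leq\theta\,\CE(X'')$. Under (i) $\CE(X'')=0$, and under (ii) $\CE(X'')=\CE(X)$. Either way $\CE(X)=0$.
\end{proof}

Next we introduce a coordinate on $\CM$ modulo rotations. Fix an annulus $0<\rho_1\leq|\xi|\leq\rho_2$, with $\rho_2<1$ in case II. There \eqref{recip} gives $v_1$ as a linear function of $(v_2,v_3)$ with bounded coefficients. So \eqref{H} says that $|v_2|^2-|v_3|^2$ is $\gamma$ times a bounded Hermitian form in $(v_2,v_3)$. For $\ell$ close enough to $\ell^\pm$ this forces $v_2v_3\neq0$. With $v_3=1$ and $\arg v_2$ given, it is a quadratic equation for $|v_2|$ with leading coefficient near $1$ and constant term near $-1$, and it has exactly one positive root. It follows that
\begin{equation}\label{w}
w=\xi\,\frac{v_2/v_3}{|v_2/v_3|}
\end{equation}
is rotation invariant and determines the state up to rotation. The representative with $\xi>0$ depends continuously on $(w,\ell)$. When $\gamma=0$ we have simply $w=\xi v_2/v_3$.

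Let $w_0=\rho e^{i\phi}\neq0$ be the coordinate of $X^0$ at $\ell=\ell^\pm$. Suppose that for $h$ in a compact interval on which $0<|h|<\rho$, and for $\ell$ near $\ell^\pm$, we have a trajectory in $\CM$ on which $\xi=h+iy$. Here $y$ takes all real values permitted by \eqref{bulk}, and the state is to depend continuously on $(h,y,\ell)$. At $\ell=\ell^\pm$ choose $\arg w$ continuously in $(h,y)$. Let $g_+(h)$ and $g_-(h)$ be its values, in either fixed order, at the two points
\[
y=\pm Y,\qquad Y=\sqrt{\rho^2-h^2},
\]
where $|w|=\rho$. We call the trajectories a \emph{sweeping family} if, for some determination of $\phi$, the function
\begin{equation}\label{m}
m(h)=\min\{g_+(h)-\phi,\ \phi-2\pi-g_-(h)\}
\end{equation}
takes both positive and negative values. Observe that $m(h)<0$ whenever $g_+(h)-g_-(h)<2\pi$.

\begin{proposition}\label{crit}
Suppose there is a sweeping family. Then there is $\varepsilon>0$ such that, for $|\ell-\ell^\pm|<\varepsilon$, every state $(\xi,(1,v_2,v_3))\in\CM$ with $|\xi|,|v_2|,|v_3|<\varepsilon$ is realized.
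\end{proposition}

\begin{proof}
Choose the annulus with $\rho_1<\min|h|$ and $\rho_2>\rho$.

\emph{A loop, with a tail that reaches the crystal.} The quantities $\rho$, $\phi$ and $g_\pm$ extend continuously to $\ell$ near $\ell^\pm$. So $m$ still changes sign, and we fix $h$ with $m(h)=0$. One of the two terms in \eqref{m} vanishes, so one end of the arc $|y|\leq Y$ is a rotation of $X^0$. The other term is nonnegative, so $g_+-g_-\geq2\pi$. The change of $\arg w$ over $[-y,y]$ is continuous in $y$ and zero at $y=0$. Hence it equals $\pm2\pi$ at some $y_0\in(0,Y]$. Since $|w|=|h+iy|$ is even in $y$, we get $w(y_0)=w(-y_0)$. Thus the states at $\pm y_0$ are rotations of each other. Between them $w$ describes a loop in the interior of the annulus, with winding number $\pm1$ about the origin.

\emph{The loop is realized.} The function $N_1$ is affine in $t$ and has the same sign at the two ends of the loop. It is therefore positive on the whole loop if it is positive at one point. When $\gamma=0$, \eqref{recip} gives
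\begin{equation}\label{v1}
\text{I:}\quad|v_1/v_3|=|1/w+1|;\qquad\quad\text{II:}\quad|v_1/v_3|=|1/w-\alpha_2|/|\alpha_1|.
\end{equation}
In case I this exceeds $1$ for $w>0$. In case II it exceeds $1$ for $0<w<1$ if $\alpha_1>0$, and for $-1<w<0$ if $\alpha_1<0$. So $N_1>0$ on a closed radial segment crossing the annulus, and this remains true for $\ell$ near $\ell^\pm$. The loop meets that segment, so $N_1>0$ on the loop.

The end of the loop nearer to the rotated $X^0$ is now realized, by Lemma~\ref{self}(ii) if $y_0<Y$ and trivially if $y_0=Y$. The other end is a rotation of it. By Lemma~\ref{self}(i) the whole loop is realized.

\emph{A trajectory through the given state.} Let $X=(\xi,v)$ be as in the statement, with $\varepsilon<\rho_1$ small. Then $N_1(v)>0$. For each $\zeta$, the trajectory that passes through $X$ at $t=0$, with $v_1=c_3=1$ there, satisfies \eqref{recip} for all $t$ if
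\[
\text{I:}\quad\tau=\frac{i(\bar\zeta-\zeta v_2)}{1+\bar\xi\zeta+\xi\bar\zeta};\qquad\quad
\text{II:}\quad\tau=\frac{\alpha_1\bar\zeta+\alpha_2\zeta v_2-v_3}{1-\alpha_1\bar\xi\zeta-\alpha_2\xi\bar\zeta}.
\]
Indeed the terms in $t^2$ cancel, and this choice removes those in $t$. For small $\varepsilon$, the product $\zeta\tau$ is uniformly close to a nonzero constant. The trajectory also satisfies \eqref{H} if $\Real(\bar\tau\,n_\zeta^\dagger Hv)=0$, that is, if
\begin{equation}\label{Q}
\Real\frac{Q(\zeta)}{\zeta\tau}=0,\qquad Q(\zeta)=v_2\zeta^2-(1-\gamma)v_3\zeta-\gamma.
\end{equation}
Suppose that \eqref{Q} has no solution on the unit circle. Then $Q$ has winding number zero on the circle, and hence no zero in the closed disk. Thus $\gamma\neq0$ and $Q=-\gamma(1-x_1\zeta)(1-x_2\zeta)$ with $|x_i|<1$. This gives $|v_2|\leq|\gamma|$ and $(1-\gamma)|v_3|\leq2|\gamma|$. But \eqref{H} says $\gamma=|v_2|^2-(1-\gamma)|v_3|^2$. So $|\gamma|\leq\gamma^2+4\gamma^2/(1-\gamma)$, which is false for $0<|\gamma|\leq1/10$. Therefore some trajectory through $X$ lies in $\CM$.

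On this trajectory $v(t)$ never vanishes, because $N_1(v)>0=N_1(n_\zeta)$. The number $\xi(t)$ runs over a whole line in case I, and a whole open chord of the unit disk in case II. So on each side of $X$ the trajectory crosses the annulus from its inner to its outer circle, and there $w$ must meet the loop. The two states where this happens are rotations of states on the loop. They are realized and have $N_1>0$, and Lemma~\ref{self}(i) shows that $X$ is realized.
\end{proof}

In particular, take $\ell=\ell^\pm$ and the state $(0,(1,0,0))\in\CM$. A tensor carrying it has $q=r=0$ and $p=s_1^\pm$, with $k=k_0$ in case I and $k=2t_0$ in case II. So \emph{a corner is attained as soon as it has a sweeping family}.

\section{Proof of attainability at the lower bulk modulus bound (points A and D)}\label{sAD}

These corners were attained in \cite{M}, and we use the same trajectories. We need the additional fact that they form a sweeping family.

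Here $w_0=r_0u/\lambda$, which by Lemma~\ref{critical}(b) is neither real nor purely imaginary. Also $\Real w_0>-1/2$, by \eqref{v1} and $N_1(v^0)>0$.

For $0<|h|<1/2$ and $E\in\mathbb C$, take $n=(1,1,1)$ and
\[
\xi=h+iy,\qquad v=d+iyn,\qquad d=\bigl(E+2h+1,\ E,\ -h(2E+2h+1)\bigr).
\]
This has the form of a trajectory with $t=y$, and it satisfies \eqref{recip} identically. It satisfies \eqref{H} when
\begin{equation}\label{dH}
\Imag(n^\dagger Hd)=0,\qquad d^\dagger Hd=0.
\end{equation}
At $\gamma=0$ we have $n^\dagger Hd=E-d_3$ and $d^\dagger Hd=|E|^2-|d_3|^2$. In terms of $Z=d_3+\bar E$, the equations become
\begin{equation}\label{Z}
\Imag Z=0,\qquad2\Real(EZ)=|Z|^2.
\end{equation}
The real affine map $E\mapsto Z$ is invertible since $|2h|<1$, and $Z=0$ at
\[
E=\frac{h(1+2h)}{1-2h}.
\]
Because $\Real E\neq0$, the Jacobian of \eqref{Z} is nonsingular there. By the implicit function theorem, this solution of \eqref{dH} extends continuously to $\ell$ near $\ell^\pm$, uniformly for $h$ in a compact interval. At $\ell=\ell^\pm$,
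\[
w=-(h+iy)\frac{E+iy}{E-iy}.
\]

Suppose first that $\Real w_0>0$, and take $3\pi/2<\phi<5\pi/2$. For $0<h<\min(\rho,1/2)$ we have $E>0$ and
\[
g_\pm=\pi\pm\bigl[\arctan(Y/h)+2\arctan(Y/E)\bigr].
\]
As $h\to0$ these tend to $5\pi/2$ and $-\pi/2$, so $m>0$ for small $h$. If $\rho<1/2$, then $g_+-g_-\to0$ as $h\to\rho$. If $\rho\geq1/2$, then $E\to\infty$ as $h\to1/2$, and the limit of $g_+-g_-$ is less than $\pi$. In both cases $m$ becomes negative.

Now suppose that $\Real w_0<0$, and take $\pi/2<\phi<3\pi/2$. For $0<-h<\min(\rho,1/2)$ we have $E<0$, and we may take
\[
g_\pm=\pm\bigl[\arccos(|h|/\rho)+2\arctan(Y/|E|)\bigr].
\]
Then
\[
m=g_+-\pi-|\phi-\pi|=g_+-\pi-\arccos(|\Real w_0|/\rho).
\]
This is positive for small $|h|$, since $g_+\to3\pi/2$. It is negative when $|\Real w_0|<|h|<\min(\rho,1/2)$. Such $h$ exist because $w_0$ is not real and $\Real w_0>-1/2$.

Thus both $A$ and $D$ have a sweeping family.

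\section{Proof of attainability at the upper bulk modulus bound (points B and C)}\label{sBC}

We treat the two corners together, allowing any real $\alpha_1\neq0$. Now $\rho=|\xi^0|<1$.

First, $w_0$ is not real. If it were, we could rotate the crystal so that $\xi^0$ is real and $u=\pm1$. Then $v_1^0$ would be real by \eqref{recip}. For the rotated crystal, the imaginary parts of the first rows of $Sc^0=T_0c^0$ and $Sv^0=Tv^0$ read
\[
\xi^0\Imag q+\Imag r=0,\qquad u\Imag q+\Imag r=0.
\]
Since $u\neq\xi^0$, both $q$ and $r$ would be real, and the crystal would be orthotropic.

Conjugating $\xi$ and each component of $v$ preserves $\CM$, takes trajectories to trajectories, and takes $w$ to $\bar w$. It also turns a sweeping family for $\bar w_0$ into one for $w_0$: replace $(g_+,g_-,\phi)$ by $(-g_-,-g_+,2\pi-\phi)$. So we may assume $-\pi<\phi<0$.

Let
\[
0<h<h_*=\min\Bigl(\rho,\frac1{2|\alpha_2|}\Bigr),\qquad\eta=\sqrt{1-h^2},\qquad\zeta=h+i\eta,\qquad\beta=2\alpha_2h,
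\]
with $h_*=\rho$ if $\alpha_2=0$. Thus $|\beta|<1$. For $E\in\mathbb C$ and $|y|<\eta$, take $n=n_\zeta$ and
\begin{equation}\label{trajII}
\xi=h+iy,\qquad v=n+i(y-\eta)d,\qquad d=\Bigl(\frac{\alpha_2}{\alpha_1}\bar\zeta E,\ \ \bar\zeta E,\ \ \beta\bar\zeta E+\beta-\zeta\Bigr).
\end{equation}
With $t=1/(\eta-y)$ we have $t(\xi,\bar\xi,1)=(-i,i,0)+tn$ and $tv=-id+tn$, so this has the form of a trajectory. Using $\xi=\zeta+i(y-\eta)$ and $\xi+\bar\xi=2h$, we find
\[
\alpha_1\bar\xi v_1+\alpha_2\xi v_2=1+i(y-\eta)\bigl(\alpha_2\bar\zeta-\alpha_1\zeta+\beta\bar\zeta E\bigr)=v_3,
\]
because $\alpha_2\bar\zeta-\alpha_1\zeta=\beta-\zeta$. Hence \eqref{recip} holds, and \eqref{H} again follows from \eqref{dH}.

At $\gamma=0$ the equations \eqref{dH} once more take the form \eqref{Z}, now with
\[
Z=d_3+\bar E=\bar E+\beta\bar\zeta E+\beta-\zeta.
\]
The map $E\mapsto Z$ is invertible since $|\beta|<1$, and it vanishes at
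\begin{equation}\label{EII}
E=\frac{\bar\zeta-\beta-\beta\zeta^2+\beta^2\zeta}{1-\beta^2},\qquad\text{where}\quad\Real E=\frac{h|\zeta-\beta|^2}{1-\beta^2}>0.
\end{equation}
As in Section~\ref{sAD}, this solution extends continuously to $\ell$ near $\ell^\pm$.

At $\ell=\ell^\pm$ put $\Lambda=1/E-i\eta$. Then $v_2=\bar\zeta E(\Lambda+iy)$ and $v_3=\bar E(\bar\Lambda-iy)$. The numbers $\zeta$, $E$, $h+iy$ and $\Lambda+iy$ all have positive real part. Their principal arguments therefore give a continuous determination of $\arg w$, and
\begin{equation}\label{gII}
g_\pm=-\arg\zeta+2\arg E+\arg(h\pm iY)+2\arg(\Lambda\pm iY).
\end{equation}
As $h\to0$ we have $\zeta\to i$, $E\to-i$, $\Lambda\to0$ and $Y\to\rho$. Hence $g_+\to0$ and $g_-\to-3\pi$. Since $-\pi<\phi<0$, it follows that $m>0$ for small $h$.

Now let $h\to h_*$. If $2|\alpha_2|\rho<1$, then $Y\to0$ while $\Lambda$ tends to a point with positive real part, so $g_+-g_-\to0$. Otherwise $|\beta|\to1$. Then $\Real E\to\infty$ by \eqref{EII}, so $\Lambda+i\eta\to0$. Since $\eta^2-Y^2=1-\rho^2>0$, both $\arg(\Lambda+iY)$ and $\arg(\Lambda-iY)$ tend to $-\pi/2$. The limit of $g_+-g_-$ is then that of $2\arctan(Y/h)$, which is less than $\pi$. In both cases $m$ becomes negative.

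Thus both $B$ and $C$ have a sweeping family.

\section{Proof of the attainability of the whole rectangle}

\begin{proof}[Proof of Theorem~\ref{t1}]
By \eqref{outer} it remains to show that $\CR\subset\CL$. For a generic crystal we have shown that the four corners are in $\CL$. Lemma~\ref{segment} with $P^\dagger P=\diag(1,1,0)$ gives the sides $AD$ and $BC$. The same lemma with $P^\dagger P=\diag(0,0,1)$ gives the segments of constant shear modulus joining these sides. So $\CR\subset\CL$ for generic crystals. These are dense, $\CL$ is closed, and both $\CR$ and $\CL$ depend continuously on the crystal. Hence the inclusion holds for every crystal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $S$ be an interior point of the rectangle. The $3\times3$ identity matrix $I$ represents an isotropic tensor, so $S\pm\sqrt\delta\,I\in\CL$ for small $\delta>0$. By \eqref{lam}, layering these two in equal proportions gives $S-\delta\,n_\zeta n_\zeta^\dagger/(2p+k)$. Let $V_1,\dots,V_9$ be the matrices
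\[
-\frac{n_\zeta n_\zeta^\dagger}{2p+k}\quad(\zeta^5=1),\qquad\pm\diag(1,1,0),\qquad\pm\diag(0,0,1).
\]
Then $S+\delta V_i\in\CL$ for all small $\delta$. The $(q,r)$ entries of $n_\zeta n_\zeta^\dagger$ are $(\zeta^2,\zeta)$. These five vectors sum to zero and span $\mathbb C^2$ over $\mathbb R$. So the origin is interior to the convex hull of the $V_i$, in the six-dimensional space of matrices \eqref{S}. On a small closed ball about the origin, choose positive weights $f_i(V)$, affine in $V$, with $\sum f_i(V)=1$ and $\sum f_i(V)V_i=V$.

Take laminates of finite rank with tensors $S_i$ within $\delta^2$ of $S+\delta V_i$, and layer them all in one direction with weights $f_i(V)$. The resulting tensor $S_*(V)$ is continuous in $V$. It lies between the harmonic and arithmetic means of the $S_i$, so $S_*(V)=S+\delta V+O(\delta^2)$ uniformly. For small $\delta$, the map $V\mapsto V-[S_*(V)-S]/\delta$ thus takes the ball into its interior. By Brouwer's theorem it has a fixed point, at which $S_*(V)=S$.

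For the second assertion take the $S_i$ instead to be effective tensors of periodic polycrystals. These may be chosen with finitely many polygonal grains per cell, since effective tensors are continuous under bounded almost everywhere convergence of the coefficients. Divide the unit square into strips of widths $f_i(V)$, fill the $i$th strip with the $i$th polycrystal scaled down by a factor $N$, and extend periodically. The effective tensor $S_*^N(V)$ is continuous in $V$. If $V^N\to V$, then $S_*^N(V^N)\to S_*(V)$, because homogenization is local and independent of the boundary conditions \cite{Allaire}. So $S_*^N\to S_*$ uniformly on the ball, and the same fixed point argument applies for large $N$.
\end{proof}

\section{Proof of the attainability of the bounds for weakly anisotropic polycrystals}

We now prove Theorem~\ref{t3}. The crystal is generic, and we must show that a tensor satisfying \eqref{b1}--\eqref{b3} belongs to $\CL$ if its \emph{anisotropy} $|q|+|r|$ is small. We first reduce the bounds to four scalar inequalities.

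Expanding the determinant, with $\ell=s_1+s_2$, gives
\begin{equation}\label{det}
\begin{gathered}
\det[S-T(s)]=(k+\ell)\bigl[(p-s_1)(p-s_2)-|q|^2+|r|^2\bigr]-K(S),\\
K(S)=|r|^2(k+2p)-2\Real(q\bar r^2).
\end{gathered}
\end{equation}
Take small closed intervals $J^\pm$ centered at $\ell^\pm$, and a small compact neighborhood $\CU$ of $\CR$ among the positive definite tensors. For $S\in\CU$ and $\ell\in J^\pm$, the number $k+\ell$ has the sign of $j_\pm$, and we define
\[
\psi^\pm_S(\ell)=\frac{\det[S-T(s(\ell))]}{|k+\ell|},\qquad F_\pm(S)=\min_{\ell\in J^\pm}\psi_S^\pm(\ell).
\]
Since \eqref{det} vanishes for the crystal along $s(\ell)$, we can eliminate the product $s_1s_2$ and obtain
\[
\psi_S^\pm(\ell)=\frac{K(S_0)}{|k_0+\ell|}-\frac{K(S)}{|k+\ell|}+\text{an affine function of }\ell.
\]
Here $K(S_0)=r_0^2\nu^2>0$, while $K=0$ on $\CR$. After shrinking $\CU$, every $\psi^\pm_S$ is therefore \emph{strictly convex} on $J^\pm$.

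Let $F_{\rm I}(S)=k_0-k$, and let $F_{\rm II}(S)$ be the least eigenvalue of $S-T_0$. The four functions $F_{\rm I},F_{\rm II},F_+,F_-$ are continuous. Let $\CB$ be the compact subset of $\CU$ on which they are all nonnegative.

A tensor of small anisotropy that satisfies \eqref{b1}--\eqref{b3} lies in $\CB$. Indeed it satisfies \eqref{outer}, and so lies in $\CU$. The inequalities $F_{\rm I},F_{\rm II},F_+\geq0$ follow from \eqref{b1} and \eqref{b2}. The inequality $F_-\geq0$ follows from \eqref{b3}, Lemma~\ref{critical}(d), and the identity
\[
\det(S-T)=-\det S\,\det T\,\det(S^{-1}-T^{-1}).
\]

Next we examine the isotropic members of $\CU$. For them $\psi_S^\pm=\sgn(j_\pm)(p-s_1)(p-s_2)$. Applying $\partial/\partial s_1-\partial/\partial s_2$ to \eqref{det} for the crystal, and using \eqref{grad}, gives
\[
(k_0+\ell^\pm)(s_2^\pm-s_1^\pm)=-\chi N_1(v^0),\qquad\pm\chi>0.
\]
So $s_2^+<s_1^+$, and $s_2^->s_1^-$ if $j_->0$. If $j_-<0$, then $\ell^-<0$ and hence $s_2^-<0$. Since $0<s_1^+\leq p\leq s_1^-$ on $\CR$, it follows, for $\CU$ and $J^\pm$ small, that $\psi_S^\pm(\ell)$ is a smooth positive multiple of $\pm(p-s_1(\ell))$.

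When $p=s_1^\pm$ this function and its derivative vanish at $\ell^\pm$, by \eqref{gamma}. Strict convexity makes $\ell^\pm$ its unique minimizer, and so $\pm(s_1^\pm-s_1(\ell))\geq0$ on $J^\pm$. Therefore, on isotropic tensors, the four functions have the signs of
\[
k_0-k,\qquad k-2t_0,\qquad p-s_1^+,\qquad s_1^--p.
\]
Thus the isotropic part of $\CB$ is $\CR$, and within $\CR$ each function vanishes on exactly one side. By compactness, members of $\CB$ with small anisotropy are close to $\CR$, and so lie in the interior of $\CU$. Opposite sides of $\CR$ are disjoint. Hence at such a tensor at most one of $F_{\rm I},F_{\rm II}$ and at most one of $F_+,F_-$ can vanish.

We record what their vanishing implies. All limits below are taken as the anisotropy of $S\in\CB$ tends to zero.

If $F_{\rm II}(S)=0$, then $S-T_0$ is close to $\diag(p+t_0,p+t_0,0)$. Its kernel is spanned by a vector $c=(\xi,\bar\xi,1)$ with $\xi\to0$.

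If $F_\pm(S)=0$, then $p\to s_1^\pm$, and the minimizer $\ell$ of $\psi_S^\pm$ tends to $\ell^\pm$. It is thus interior to $J^\pm$, and is a double zero of $\psi_S^\pm$. The matrix $S-T(s(\ell))$ is close to $\diag(0,s_1^\pm-s_2^\pm,k+\ell^\pm)$. So it has rank two, and a null vector $v=(1,v_2,v_3)$ with $v_2,v_3\to0$. By \eqref{grad} and \eqref{gamma},
\begin{equation}\label{tangent}
\frac{d}{d\ell}\det[S-T(s(\ell))]=-\chi\,s_2'(\ell)\bigl[N_2(v)-\gamma(\ell)N_1(v)\bigr].
\end{equation}
As $\chi s_2'\neq0$, the vector $v$ satisfies \eqref{H}.

We now show that $S\in\CL$ in three steps, reducing the permitted anisotropy at each.

\medskip
\emph{Two of the functions vanish.} One is $F_\pm$, which supplies $\ell$ and $v$. The other is $F_{\rm I}$, in which case we put $\xi=r/(k_0+\ell)$, or $F_{\rm II}$, which supplies $\xi$. Then $S$ carries the state $(\xi,v)$, which satisfies \eqref{recip} and \eqref{H} and so lies in $\CM$. By Proposition~\ref{crit} and Sections~\ref{sAD} and \ref{sBC}, some $S'\in\CL$ carries the same state. The difference $S-S'$ commutes with $\sharp$, so it annihilates $v$, $v^\sharp$ and $c$. These vectors are close to the standard basis of $\mathbb C^3$. Hence $S=S'\in\CL$.

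\medskip
\emph{Exactly one of the functions vanishes.} We choose $P$ as in Lemma~\ref{segment} so that this function stays zero on the part of the line $S+xP^\dagger P$ that lies in $\CU$.
\begin{itemize}
\item For $F_{\rm I}$ take $P=P_0$, which leaves $k$ unchanged.
\item For $F_{\rm II}$ take $P=P_\xi$, so that $Pc=0$. Along the line, $S+xP^\dagger P-T_0$ annihilates $c$ and has a positive definite upper left $2\times2$ block. Its least eigenvalue therefore stays zero.
\item For $F_\pm$ take $P=a^\dagger$, where $a=(a_1,\bar a_1,1)$ and $a^\dagger v=\bar a_1+a_1v_2+v_3=0$. This determines $a_1$, and $a_1\to0$. Along the line $v$ remains a null vector satisfying \eqref{H}. By \eqref{tangent}, $\ell$ remains a double zero of $\psi^\pm$, and by convexity $F_\pm$ stays zero.
\end{itemize}
The component containing $S$ of the intersection of the line with $\CB$ is a closed segment. Since $\CB$ is bounded and $P^\dagger P$ tends to $\diag(1,1,0)$ or $\diag(0,0,1)$, the anisotropy tends to zero uniformly on this segment. Its ends are therefore interior to $\CU$, so a second function vanishes at each of them. By the first step the ends belong to $\CL$, and by Lemma~\ref{segment} so does $S$.

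\medskip
\emph{None of the functions vanishes.} Vary $k$ alone, which does not change the anisotropy. At each end of the resulting segment in $\CB$ at least one function vanishes. The ends belong to $\CL$ by the first two steps, and Lemma~\ref{segment} gives $S\in\CL$. This proves Theorem~\ref{t3}.\qed

\medskip
Some restriction on the anisotropy is necessary. The mirror image of a generic crystal satisfies \eqref{b1}--\eqref{b3}, because its matrix is the entrywise conjugate of $S_0$ and $T(s)$ is real. But it is not in $\CG$. To see this, recall that any $S\in\CG$ obeys the Reuss and Voigt bounds
\[
S\leq\langle R_\omega S_0R_\omega^\dagger\rangle,\qquad S^{-1}\leq\langle R_\omega S_0^{-1}R_\omega^\dagger\rangle
\]
for some distribution of orientations. For the mirror image the traces on the two sides agree, so both would be equalities. The arithmetic and harmonic means would then coincide, which forces $S$ to be a rotation of $S_0$. This is impossible, since the nonzero rotation invariant $\Imag(q\bar r^2)$ changes sign under reflection.

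We have not determined the strongly anisotropic part of $\CG$, nor whether Theorem~\ref{t3} extends to the crystals excluded by \eqref{generic}. Theorems~\ref{t1} and \ref{t2} hold for these crystals as well.

\end{document}
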